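\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}[.]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Euc}{\operatorname{Euc}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\eop}{\hfill$\qed$}

\begin{document}
\title{A short proof of the Maxwell--Laman theorem for orientation-preserving crystallographic frameworks}
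\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Malestein and Theran characterized the generically minimally rigid planar frameworks with forced
orientation-preserving crystallographic symmetry and a flexible lattice. We give a short,
self-contained proof for all five groups. The main step is that, at a generic realization,
multiplying a stress edge by edge by the angular velocities of an infinitesimal motion gives
another stress. This takes the place of the direction networks, matroid unions and Dilworth
truncations in earlier proofs.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{crystallographic framework} is an infinite arrangement of bars and joints in the plane that
is carried to itself by a wallpaper group $\Gamma$. It may move in any way that keeps the bar lengths
and the symmetry, so its lattice of translations is free to deform. \emph{When is every such motion
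an isometry?} For orientation-preserving $\Gamma$ and generic geometry, Malestein and Theran
\cite{MT11,MT13,MT14} answered this question by counting edges in a finite quotient graph, as the
theorem of Pollaczek-Geiringer and Laman \cite{PG27,L70} does for finite frameworks. In this paper we
prove their theorem by elementary linear algebra.

\subsection{Frameworks and rigidity}
The data of a \emph{$\Gamma$-crystallographic framework} are a graph $\tilde G$, a free action of
$\Gamma$ on $\tilde G$ with finite quotient, and a positive length for each edge orbit. A
\emph{realization} $(p,\Phi)$ consists of a point $p_a$ in the plane for each vertex $a$ and a
faithful, discrete, cocompact representation $\Phi:\Gamma\to\Euc(2)$. Every edge must have its
prescribed length, and $p_{\gamma a}=\Phi(\gamma)p_a$ must hold for all $\gamma$ and $a$.

We give realizations the topology of pointwise convergence. An isometry $\psi$ takes $(p,\Phi)$ to the
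\emph{congruent} realization $(\psi p,\psi\Phi\psi^{-1})$. A realization is \emph{rigid} if its
congruence class is isolated, that is, if all nearby realizations are congruent to it. It is
\emph{minimally rigid} if it is rigid and the deletion of any one edge orbit destroys rigidity.

\subsection{Main result}
We prove the following theorem, with the same count and the same genericity hypothesis as in
\cite{MT11}. The count defining $\Gamma$-colored-Laman graphs is in Section~\ref{sec:laman}. A
realization is \emph{generic} if its rigidity matrix has the largest possible rank
(Section~\ref{sec:generic}); this excludes only a proper algebraic subset.

\begin{theorem}[Malestein--Theran]\label{thm:main}
Let $\Gamma$ be any of the five orientation-preserving wallpaper groups. For a generic realization of
a $\Gamma$-crystallographic framework, minimal rigidity is equivalent to the colored quotient graph
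being $\Gamma$-colored-Laman.
\end{theorem}

\subsection{Proof strategy}
Identify the plane with $\C$. Since $\Gamma$ preserves orientation, the vector along each edge is a
\emph{complex}-linear function of the joints and the lattice. The proof then has two steps.
\begin{itemize}
\item The sparsity function of a subgraph is the codimension of the space on which its edge vectors
vanish (Proposition~\ref{prop:collapsed}). This is the only step that involves the group.
\item For any family of complex-linear forms, these codimensions decide whether the rows of the
rigidity matrix are generically independent (Proposition~\ref{prop:linear}). The reason is that a
minimal dependent set has only one stress, up to scale. Multiplying it by the angular velocities of
an infinitesimal motion gives a stress again, so all the edges turn at the same rate.
\end{itemize}
Beyond linear algebra, we use only Bieberbach's description of the groups and the constant rank theorem.

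\subsection{Roadmap}
Section~\ref{sec:groups} puts coordinates on the representations of $\Gamma$.
Sections~\ref{sec:graphs} and~\ref{sec:stresses} carry out the two steps, and
Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}. Section~\ref{sec:cone} comments on finite
rotation groups.

\subsection{Related work}
The original proof \cite{MT11,MT14} constructs a matroid on the group, decomposes colored graphs by
matroid union, and uses the decomposition to analyze direction networks. The case $\Gamma=\Z^2$ is
treated separately in \cite{MT13}. The shortest earlier proof we know is Tanigawa's
\cite[Section 10.3]{T15}. Following Lov\'asz and Yemini \cite{LY82}, it represents a polymatroid by
linear subspaces and applies Lov\'asz's theorem on their intersections with a generic hyperplane, the
geometric Dilworth truncation \cite{L77}. That theorem carries the difficulty; full proofs of it are
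in \cite{RW19,ADT25}.

The statement of Proposition~\ref{prop:linear} is known. It is a case of Bernstein's theorem on
Hadamard products of two linear spaces \cite{B22}, which he proved by tropical geometry and applied,
in complex coordinates, to frameworks with a fixed symmetry group. It also follows from the formula
of Draisma, Eggleston, Pendavingh, Rau and Yuen for the dimension of the amoeba of a linear space
\cite{DEPRY23}. Antolini, Dewar and Tanigawa \cite{ADT25} derive both results from Lov\'asz's theorem.

Our contribution is the direct proof of Proposition~\ref{prop:linear} in
Section~\ref{sec:linear-proof}, of which we know no earlier appearance. The other ingredients adapt
known arguments, and we prove them in full. Proposition~\ref{prop:collapsed} makes exact the count of
collapsed realizations that \cite{MT11} uses for necessity. Lemma~\ref{lem:stress} is an
infinitesimal form of Connelly's theorem that the stresses of a generic framework are stresses of
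every equivalent framework \cite{C05}; its proof is the usual perturbation argument for spaces of
matrices of bounded rank (cf.\ \cite{F62}). Lemma~\ref{lem:AR} is the argument of Asimow and Roth
\cite{AR78}.

\section{Groups and their representations}\label{sec:groups}
In this section we parameterize the representations of $\Gamma$ by a complex vector space.
Throughout the paper, dimensions, codimensions and ranks of linear maps are taken over $\R$.

\subsection{The five groups}
Fix $k\in\{1,2,3,4,6\}$ and put $\zeta=\exp(2\pi i/k)$. Let $\Lambda=\Z^2$ if $k\le 2$ and
$\Lambda=\Z[\zeta]$ if $k\ge 3$. The orientation-preserving wallpaper groups are the groups
\[
\Gamma=\Lambda\rtimes\langle r\rangle ,
\]
where $r$ has order $k$ and acts on $\Lambda$ as multiplication by $\zeta$. For subgroups
$H\le\Gamma$ and $\Lambda'\le\Lambda$, define
\[
T(H)=\begin{cases}2&\text{if }H\le\Lambda,\\ 0&\text{otherwise,}\end{cases}
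\qquad
\rep(\Lambda')=\begin{cases}2\rank\Lambda'&\text{if }k\le 2,\\
2\min(1,\rank\Lambda')&\text{if }k\ge 3.\end{cases}
\]

\subsection{Coordinates}
Let $L$ be the complex vector space of additive maps $v:\Lambda\to\C$ that satisfy
$v(\zeta t)=\zeta v(t)$. Every $v\in L$ defines a homomorphism $\Phi_v:\Gamma\to\Euc(2)$ by
\begin{equation}\label{eq:Phi}
\Phi_v(t\,r^j)\,z=\zeta^jz+v(t)\qquad (t\in\Lambda,\ z\in\C).
\end{equation}
It is faithful, discrete and cocompact exactly when $v(\Lambda)$ spans the plane over $\R$.

Bieberbach's theorems \cite{Bi} say that any two faithful, discrete, cocompact representations of
$\Gamma$ are conjugate by an affine map. So each such $\Phi$ sends $\Lambda$ to translations and, if
$k\ge 2$, sends $r$ to a rotation through $\pm2\pi/k$. After conjugation by an isometry, $\Phi(r)$ is
the map $z\mapsto\zeta z$, and then $\Phi=\Phi_v$ for a unique $v\in L$. We call a realization with
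$\Phi$ of this form \emph{normalized}.

\begin{lemma}\label{lem:rep}
For $\Lambda'\le\Lambda$, the subspace $\{v\in L: v(\Lambda')=0\}$ has codimension $\rep(\Lambda')$ in
$L$. In particular, $\dim L=\rep(\Lambda)$.
\end{lemma}
\begin{proof}
If $k\le 2$, then $L$ consists of all additive maps $\Z^2\to\C$. If $k\ge 3$, then $L$ consists of the
maps $t\mapsto ct$ with $c\in\C$, and each of these is zero or injective.
\end{proof}

\section{Colored graphs and collapsed edges}\label{sec:graphs}
We now recall the count in Theorem~\ref{thm:main} and interpret it as a codimension.

\subsection{The colored quotient}
Let $G=\tilde G/\Gamma$ have $n$ vertices and edge set $E$, with $m=|E|$. Orient its edges and choose
a lift $\tilde a$ of each vertex $a$. An edge $e$ from $a$ to $b$ lifts to an edge from $\tilde a$ to
$\gamma_e\tilde b$ for a unique $\gamma_e\in\Gamma$, called its \emph{color}. The result is the
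\emph{colored quotient graph} $(G,\bgamma)$. For a walk $W$ in $G$, let $\rho(W)$ be the product of
the colors along $W$, in order, with the color inverted whenever an edge is crossed backwards.

\subsection{$\Gamma$-colored-Laman graphs}\label{sec:laman}
Let $G'$ be a subgraph with $n'$ vertices, $m'$ edges and components $G_1,\dots,G_c$. Choose a base
vertex in each $G_s$, and let $H_s\le\Gamma$ be the group of all $\rho(W)$ with $W$ a closed walk in
$G_s$ at that vertex. Let $\Lambda(G')$ be the subgroup generated by all the $H_s\cap\Lambda$. Put
\[
f(G')=2n'+\rep(\Lambda(G'))-\sum_{s=1}^cT(H_s),
\qquad
N=2n+\rep(\Lambda)-T(\Gamma)-1 .
\]
Thus $N=2n+3$ for $k=2$, and $N=2n+1$ otherwise. We say that $(G,\bgamma)$ is
\emph{$\Gamma$-colored-Laman} if $m=N$ and $m'\le f(G')-1$ for every subgraph $G'$ with at least one edge.

\subsection{Edge vectors}
A normalized realization is determined by $v$ and the positions $p_a$ of the chosen lifts. So it is a
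point $x=(p,v)$ of the complex vector space
\[
X=\C^n\times L,\qquad \dim X=2n+\rep(\Lambda).
\]
An edge $e$ from $a$ to $b$ has the \emph{edge vector}
\[
z_e(x)=\Phi_v(\gamma_e)p_b-p_a .
\]
By \eqref{eq:Phi}, $z_e$ is a complex-linear form on all of $X$. For $F\subseteq E$, let
\begin{equation}\label{eq:K}
K_F=\{x\in X: z_e(x)=0\text{ for all }e\in F\}
\end{equation}
be the space on which the edges of $F$ collapse.

\begin{prop}\label{prop:collapsed}
If the subgraph $G'$ has edge set $F$, then $f(G')=\codim K_F$. In particular, $f(G')$ does not depend
on the base vertices.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:collapsed}}
An isolated vertex contributes $2-2=0$ to $f$, so we may assume that $n'=n$. Fix $v\in L$ and a
component $G_s$ with base vertex $o$. If the edges of $G_s$ collapse, then
\begin{equation}\label{eq:walk}
p_o=\Phi_v(\rho(W))\,p_b\qquad\text{for every walk $W$ in $G_s$ from $o$ to a vertex $b$.}
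\end{equation}
Hence $p_o$ is fixed by $\Phi_v(H_s)$ and determines $p$ on $G_s$. Conversely, if $p_o$ is fixed by
$\Phi_v(H_s)$, then \eqref{eq:walk} defines $p_b$ independently of the choice of $W$, and every edge of
$G_s$ collapses. So the solutions on $G_s$ correspond to the fixed points of $\Phi_v(H_s)$.

If $v(H_s\cap\Lambda)\ne0$, then $\Phi_v(H_s)$ contains a nonzero translation and has no fixed point.
Otherwise $H_s$ acts through the cyclic group $H_s/(H_s\cap\Lambda)$. If this group is trivial, the
whole plane is fixed. If not, its generator acts as a nontrivial rotation, and exactly one point is
fixed. In both cases the fixed set has dimension $T(H_s)$.

The projection $K_F\to L$ therefore has image $\{v: v(\Lambda(G'))=0\}$ and fibers of dimension
$\sum_sT(H_s)$. By Lemma~\ref{lem:rep},
\[
\dim K_F=\rep(\Lambda)-\rep(\Lambda(G'))+\sum_sT(H_s)=\dim X-f(G').
\]
\eop

\section{Stresses and infinitesimal motions}\label{sec:stresses}
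In this section $X$ may be any finite-dimensional complex vector space and $(z_e)_{e\in E}$ any finite
family of complex-linear forms on it. We define $K_F$ by \eqref{eq:K}.

\subsection{The rigidity matrix}
For $x\in X$ and $F\subseteq E$, the \emph{rigidity matrix} is the real-linear map
\[
R_F(x):X\to\R^F,\qquad R_F(x)u=\Bigl(\re\bigl(\overline{z_e(x)}\,z_e(u)\bigr)\Bigr)_{e\in F}.
\]
It is half the derivative at $x$ of the squared lengths $(|z_e|^2)_{e\in F}$. It depends real-linearly
on $x$, and $R_F(x)u=R_F(u)x$. Its rank is maximal outside a proper real algebraic subset of $X$. An
element of its kernel is an \emph{infinitesimal motion}. A \emph{stress} is a linear relation among its
rows, that is, a vector $\omega\in\R^F$ orthogonal to its image.

\begin{prop}\label{prop:linear}
The rows of $R_E(x)$ are linearly independent for some $x\in X$ if and only if
\begin{equation}\label{eq:count}
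|F|\le\codim K_F-1\qquad\text{for every nonempty }F\subseteq E.
\end{equation}
\end{prop}

The proof needs one lemma.

\begin{lemma}\label{lem:stress}
Suppose that $R_F$ attains its maximal rank at $x$, and let $u\in\ker R_F(x)$. Then every stress
$\omega$ of $R_F(x)$ is also a stress of $R_F(u)$.
\end{lemma}
\begin{proof}
Write $R=R_F$, and suppose that $\omega\cdot R(u)w\neq0$ for some $w\in X$. Then the vector
$R(w)u=R(u)w$ is outside the image of $R(x)$. Choose a basis $R(x)y_1,\dots,R(x)y_d$ of that image. The
$d+1$ vectors
\[
R(x+\varepsilon w)y_1,\ \dots,\ R(x+\varepsilon w)y_d,\ R(w)u
\]
are independent for $\varepsilon=0$, and hence for all small real $\varepsilon$. For
$\varepsilon\neq0$ they all lie in the image of $R(x+\varepsilon w)$, because
$R(x+\varepsilon w)u=\varepsilon R(w)u$. This contradicts the maximality of $d$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}\label{sec:linear-proof}
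Let $F$ be nonempty, and suppose that $z_e(x)\ne0$ for all $e\in F$. The rotation $ix$ is an
infinitesimal motion that is not in $K_F$, so
\begin{equation}\label{eq:trivial}
\ker R_F(x)\supseteq K_F\oplus\R\, ix .
\end{equation}

\paragraph{Necessity.}
If the rows of $R_E(x)$ are independent, then no $z_e(x)$ is zero and each $\ker R_F(x)$ has
codimension $|F|$. Now \eqref{eq:trivial} gives \eqref{eq:count}.

\paragraph{Sufficiency.}
Assume \eqref{eq:count}. Taking singletons shows that no form $z_e$ is identically zero. Suppose that
the rows of $R_E(x)$ are dependent for every $x$, and let $F\subseteq E$ be a minimal set with this
property. Avoiding finitely many proper algebraic subsets, we can choose $x$ so that, for each
$e\in F$, we have $z_e(x)\ne0$ and the rows of $R_{F-e}(x)$ are independent. Then $R_F(x)$ has rank
$|F|-1$, which is maximal. Up to scale it has a unique nonzero stress $\omega$, and $\omega_e\ne0$ for
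all $e\in F$.

Let $u\in\ker R_F(x)$. Each $z_e(u)$ is perpendicular to $z_e(x)$, so
\[
z_e(u)=i\theta_e\,z_e(x)\qquad(e\in F)
\]
for real numbers $\theta_e$, the \emph{angular velocities} of the edges. For every $w\in X$, complex
linearity and Lemma~\ref{lem:stress} give
\[
\sum_{e\in F}\omega_e\theta_e\re\bigl(\overline{z_e(x)}\,z_e(w)\bigr)
=\sum_{e\in F}\omega_e\re\bigl(\overline{z_e(u)}\,z_e(iw)\bigr)=0 .
\]
Thus $(\omega_e\theta_e)_{e\in F}$ is a stress of $R_F(x)$, and so it is a multiple of $\omega$. Since
no $\omega_e$ is zero, all the $\theta_e$ have the same value $\theta$, which means that
$u-i\theta x\in K_F$.

We have shown that \eqref{eq:trivial} is an equality. Taking codimensions gives
$|F|-1=\codim K_F-1$, contrary to \eqref{eq:count}.
\eop

\section{Rigidity}\label{sec:rigidity}
We return to the space $X=\C^n\times L$ and the edge vectors of a colored graph $(G,\bgamma)$.

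\subsection{Generic realizations}\label{sec:generic}
Isometries do not affect rigidity, so we work with normalized realizations. These are the points
$x=(p,v)\in X$ that have the prescribed edge lengths and lie in the open dense set where $v(\Lambda)$
spans the plane. Such a realization is \emph{generic} if $R_E$ attains its maximal rank over $X$ at $x$.

\begin{lemma}\label{lem:AR}
A generic realization $x$ is rigid if and only if $\rank R_E(x)=N$.
\end{lemma}
\begin{proof}
Let $Y\subseteq X$ be the set of points with the same edge lengths as $x=(p,v)$. The rank of $R_E$ is
constant near $x$. By the constant rank theorem, $Y$ is, near $x$, a submanifold of dimension
$\dim X-\rank R_E(x)$. It contains the set $O$ of all points
\[
\bigl((\lambda p_a+\mu)_a,\ \lambda v\bigr),\qquad |\lambda|=1,
\]
where $\mu$ ranges over $\C$ if $k=1$, and $\mu=0$ if $k\ge2$. These points are congruent to $x$. Since
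$v\ne0$, they form a submanifold of dimension $1+T(\Gamma)=\dim X-N$. Hence $\rank R_E(x)=N$ exactly
when $Y$ and $O$ coincide near $x$.

Two observations show that this last condition is rigidity. First, every realization near $x$ can be
normalized by a small translation, because the angle of $\Phi(r)$ is locally constant and, for
$k\ge2$, its center varies continuously. Second, every point of $Y$ that is near $x$ and congruent to
$x$ lies in $O$. Indeed, the congruence preserves orientation, since the orientation of the image under
$v$ of a fixed basis of $\Lambda$ is locally constant. For $k\ge2$ it also fixes the origin, which is
the center of $\Phi(r)$ in both realizations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $x$ be a generic realization. By Propositions~\ref{prop:collapsed} and~\ref{prop:linear}, the rows
of $R_E(x)$ are independent if and only if $m'\le f(G')-1$ for every subgraph $G'$ with at least one
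edge. So $(G,\bgamma)$ is $\Gamma$-colored-Laman if and only if $R_E(x)$ has exactly $N$ rows and they
are independent. We compare this condition with minimal rigidity using Lemma~\ref{lem:AR}.

Suppose that $R_E(x)$ consists of $N$ independent rows. Then $x$ is rigid. Deleting any edge $e$
leaves $N-1$ independent rows, so $x$ is generic for $G-e$ and is not rigid for $G-e$. Thus $x$ is
minimally rigid.

Conversely, suppose that $x$ is minimally rigid, so that $R_E(x)$ has rank $N$. If its rows were
dependent, then $R_{E-e}(x)$ would have rank $N$ for some $e$. Deleting a row cannot raise the maximal
rank, so $x$ would be generic for $G-e$, and hence rigid for $G-e$. This contradicts minimality. So the
rows are independent, and there are $N$ of them.
\eop

\section{Cone frameworks}\label{sec:cone}
The proof of Proposition~\ref{prop:collapsed} applies unchanged when $\Lambda=0$ and $k\ge1$ is
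arbitrary. In that case $L=0$ and $f(G')=2n'-\sum_sT(H_s)$. For frameworks symmetric under a rotation
of order $k\geq 2$, Proposition~\ref{prop:linear} then says that the rows of the rigidity matrix are
generically independent exactly when
\[
m'\le 2n'-1-\sum_sT(H_s)
\]
for every subgraph with at least one edge. This is the cone-Laman count of \cite{MT11}. For $k=1$ it is
equivalent to the count $m'\le 2n'-3$ of \cite{PG27,L70}. The argument does not extend to groups with
reflections or glide reflections, whose edge vectors need not be complex-linear.

\end{document}
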